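# Degenerations of negative Kähler–Einstein metrics by the length–area method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that, in a stable degeneration of canonically polarized manifolds, the Kähler–Einstein metrics converge without loss of volume to a space homeomorphic to the log terminal locus of the central fibre. We give a short proof of the full theorem. It uses no partial $C^0$ estimate, no $L^2$ estimate for $\bar\partial$, no Kołodziej-type estimate and no auxiliary Monge–Ampère equation. The a priori estimates come from one explicit barrier function. The limit is identified by a length–area inequality on complex lines.

## 1. Introduction

### 1.1 The theorem

A *stable degeneration* is a flat projective morphism $\pi:\mathcal X\to\mathbb D$ onto a disc with the following properties:

- $\mathcal X$ has canonical singularities and $K_{\mathcal X/\mathbb D}$ is a $\pi$-ample $\mathbb Q$-line bundle;
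- for $t\ne0$, the fibre $X_t$ is a connected manifold of dimension $n$;
- the central fibre $X=X_0$ is semi-log canonical.

Let $X_\alpha$ be the irreducible components of $X$ and $S$ its singular set. Put $X^\circ=X\setminus S$ and $X_\alpha^\circ=X_\alpha\setminus S$. Let $Z=\mathrm{LCS}(X)\subset S$ be the non-log-terminal locus. It contains the non-normal locus, so $X\setminus Z$ is normal and is the disjoint union of the sets $X_\alpha\setminus Z$.

Write $dd^c=i\partial\bar\partial$. After shrinking $\mathbb D$, sections $\eta_0,\dots,\eta_N$ of some $mK_{\mathcal X/\mathbb D}$ embed $\mathcal X$ in $\mathbb P^N\times\mathbb D$. Let $\chi=\frac1m dd^c\log\sum|\eta_j|^2$ be the rescaled Fubini–Study form. For $t\neq0$, let $\omega_t$ be the Aubin–Yau metric on $X_t$, with $\mathrm{Ric}\,\omega_t=-\omega_t$, and let $d_t$ be its distance. By flatness,
$$V:=\int_{X_t}\omega_t^n=\int_{X^\circ}\chi^n=(2\pi)^nK_X^n .$$

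**Theorem** (Song [So, Theorem 1.2]).

**(a)** *There is a unique Kähler metric $\omega$ on $X^\circ$ with $\mathrm{Ric}\,\omega=-\omega$ and $\int_{X^\circ}\omega^n=V$. It equals $\chi+dd^c\varphi$, where $\varphi$ is $\chi$-psh on $X$, locally bounded on $X\setminus Z$, and tends to $-\infty$ at $Z$. As $t\to0$, $\omega_t\to\omega$ smoothly on compact subsets of $X^\circ$.*

**(b)** *Let $(Y_\alpha,d)$ be the metric completion of $(X^\circ_\alpha,\omega)$. If $o_{\alpha,t}\in X_t$ tends to $o_\alpha\in X_\alpha^\circ$ as $t\to0$, then $(X_t,d_t,o_{\alpha,t})\to(Y_\alpha,d,o_\alpha)$ in the pointed Gromov–Hausdorff sense. For $\alpha\ne\beta$, $d_t(o_{\alpha,t},o_{\beta,t})\to\infty$.*

**(c)** *The identity of $X^\circ$ extends to a homeomorphism $\coprod_\alpha Y_\alpha\to X\setminus Z$.*

**(d)** *The metric regular set of $Y_\alpha$ is the Kähler–Einstein manifold $X_\alpha^\circ$. Its complement is closed and has Hausdorff dimension at most $2n-4$. Moreover $\sum_\alpha\mathcal H^{2n}(Y_\alpha)=\mathrm{vol}(X_t)$.*

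By uniqueness, $\omega$ is the Kähler–Einstein current of [So, Theorem 1.1]. Part (a) reproves that result for $X$. Its version for non-smoothable varieties is a separate statement, which we neither use nor reprove.

By normality, the holomorphic functions on $X\setminus Z$ are the continuous functions that are holomorphic on $X^\circ$. Thus (c) and (d) identify $\coprod Y_\alpha$ with the quasi-projective variety $X\setminus Z$ as a complex space.

An algebraic family of canonically polarized manifolds over a punctured disc extends, after a base change $t=s^k$, to a stable degeneration with uniquely determined central fibre [HX]. Base change does not alter the fibres. So the Theorem applies to every such family, which is [So, Theorem 1.3].

### 1.2 Previous proofs

Tian [T] treated certain normal crossing degenerations. Berman and Guenancia [BG] constructed the limit current. Song's proof [So], extended to higher-dimensional bases in [SSW], uses semistable reduction, pluripotential $L^\infty$ estimates, auxiliary Monge–Ampère equations, Colding–Naber convexity, and the partial $C^0$ estimate and normality theorem of Donaldson and Sun [DS].

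The most recent treatment I know is that of Fu and Song [FS], who identify the metric completion for all projective log canonical pairs. They simplify the proof that $Z$ is at infinite distance. Their argument rests on RCD theory. It still needs an auxiliary Monge–Ampère equation for properness, and peak sections built on tangent cones for injectivity.

Guo, Song and Sturm [GSS], following Y. Li [L], identify metric completions by finite projection when the potential is Hölder continuous. In the smoothable case they obtain that continuity from Bergman approximations.

### 1.3 What is new

The contribution is the proof. The three main steps change as follows.

| Step | In [So] and [FS] | Here |
|---|---|---|
| Log terminal points are at finite distance | auxiliary Monge–Ampère equations | length–area and Bishop–Gromov |
| $\varphi$ is locally bounded off $Z$ | Kołodziej-type estimates | the previous step and $-\varphi\le C(1+\text{distance})$ |
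| $Y_\alpha\to X$ is injective | partial $C^0$ estimate | length–area and Jensen's formula |

The key observation is this. Two points at distance at least $\delta$ from a fixed divisor, lying on a disc of area $\mathcal A$, are joined by a path of length about $\sqrt{\mathcal A\log(1/\delta)}$. Non-collapsing supplies such points, with $\delta$ a power of $r$, in every small ball of radius $r$. For suitable discs of radius $r$, *upper semicontinuity* of a bounded potential already gives $\mathcal A=o(1/\log(1/r))$. The lengths therefore tend to zero, and no continuity of the potential is needed.

The structure theory of Gromov–Hausdorff limits enters only in (d).

## 2. Tools and notation

Constants $C,c>0$ are independent of $t$ and may change from line to line. We shrink $\mathbb D$ freely. On $X_t$ we write $\Delta=\mathrm{tr}_{\omega_t}dd^c$, which is half the Riemannian Laplacian.

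We use the following textbook results: the Chern–Lu inequality, the interior Evans–Krylov and Schauder estimates, Bishop–Gromov comparison, and the comparison principle
$$\int_{\{f<g\}}(\chi+dd^cg)^n\le\int_{\{f<g\}}(\chi+dd^cf)^n$$
for smooth $\chi$-psh functions on a compact Kähler manifold. We also use four general theorems. In the first two, the manifold is closed, of real dimension $2n$, with $\mathrm{Ric}\ge-1$.

**Harnack inequality** [LY]. Let $H_s=e^{s\Delta}$. For $u>0$ and $T\ge1$,
$$H_1u(x)\le H_{1+T}u(y)\,\exp\big(C_n(T+d(x,y)^2/T)\big).$$

**Segment inequality** [CC1, Theorem 2.11]. Let $f\ge0$ be continuous, and let $U_1,U_2$ be nonempty open subsets of a ball of radius $R$. Then some minimal geodesic $\gamma$ from a point of $U_1$ to a point of $U_2$ satisfies
$$\int_\gamma f\le C_{n,R}\Big(\frac1{\mathrm{vol}\,U_1}+\frac1{\mathrm{vol}\,U_2}\Big)\int f\,d\mathrm{vol}.$$

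**Extension** [GR]. On a normal complex space, a psh function defined off a nowhere dense analytic set extends as a psh function if it is locally bounded above near that set. It always extends if the set has codimension at least two.

**Regularity of Einstein limits** ([CC2, §7], [CN]). Consider a non-collapsed pointed limit of $2n$-manifolds with $\mathrm{Ric}=-g$. Its regular set, where the tangent cones are Euclidean, is an open smooth manifold on which the convergence is smooth. The complement has Hausdorff dimension at most $2n-4$.

### The equation

On $X_t\setminus S$ consider the volume form $\Omega_t=(\sum|\eta_j|^2)^{1/m}$, and put $\Omega=\Omega_0$. Since $dd^c\log\Omega_t=\chi$, the function $\varphi_t=\log(\omega_t^n/\Omega_t)$ satisfies
$$\omega_t=\chi+dd^c\varphi_t,\qquad \omega_t^n=e^{\varphi_t}\Omega_t. \tag{1}$$

### The resolution

By Hironaka's theorem there is a resolution $\mu:\mathcal X'\to\mathcal X$, composed of blow-ups with centres over $S$, with these properties: $E=\mu^{-1}(S)=\bigcup E_i$ is a divisor, the strict transform $X'$ of $X$ is smooth, and $X'+E$ has simple normal crossings. As $\mu$ is composed of blow-ups, $-\sum a_iE_i$ is $\mu$-ample for some $a_i>0$.

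The pair $(\mathcal X,X)$ is log canonical by inversion of adjunction ([Ka]; see [F] for analytic spaces). This means that each $\mu^*\big((dt/t)^m\otimes\eta_j\big)$ has poles of order at most $m$ along $X'+E$.

On $X'$, in coordinates adapted to $E\cap X'$, we have
$$\mu^*\Omega\asymp\prod|z_i|^{2c_i}\,d\mathrm{Leb},\qquad c_i\ge-1. \tag{2}$$
Let $\nu:X^\nu\to X$ be the normalization. Its conductor divisor is the preimage of the non-normal locus, and is the divisorial part of $\nu^{-1}(S)$. The components of the conductor have $c_i=-1$. The images in $X^\nu$ of all divisors with $c_i=-1$ make up $\nu^{-1}(Z)$.

## 3. One barrier function

Lower bounds of log-log type for these potentials appear in [DGG] and [DFS]. We need only a crude version, which follows from the maximum principle.

**Lemma 1.** *There is a smooth function $\tau\ge6n$ on $\mathcal X\setminus S$, tending to $+\infty$ at $S$, such that on every $X_t\setminus S$*
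$$\chi-dd^c\tau>0,\qquad(\chi-dd^c\tau)^n\ge c\,\tau^{-2n}\,\Omega_t .$$

*Proof.* Let $e_i$ be the canonical section of $\mathcal O(E_i)$. Given Hermitian metrics, put $\lambda_i=-\log|e_i|^2$ and let $\Theta_i=dd^c\lambda_i$ be the smooth curvature form. Multiply the $a_i$ by a small constant and choose the metrics so that
$$\theta=\chi+i\,dt\wedge d\bar t-\sum a_i\Theta_i$$
is Kähler on $\mathcal X'$. Rescale the metrics so that $\lambda_i\ge1$ and $\sum\Theta_i/\lambda_i\le\theta/2$. Define
$$\tau=6n+\sum(a_i\lambda_i+\log\lambda_i),\qquad\beta=\theta+\sum i\partial\lambda_i\wedge\bar\partial\lambda_i .$$
On each fibre,
$$\chi-dd^c\tau=\theta-\sum\frac{\Theta_i}{\lambda_i}+\sum\frac{i\partial\lambda_i\wedge\bar\partial\lambda_i}{\lambda_i^2}\ \ge\ c\,\tau^{-2}\beta .$$

It remains to prove $\beta^n\ge c\,\Omega_t$ near each point of the compact set $X'\cup E$. Choose coordinates with $t=z_0^{b_0}\cdots z_l^{b_l}$ and all $b_j\ge1$. Since $X'$ is smooth, we can number them so that $z_1,\dots,z_l$ define components of $E$. Put
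$$\sigma=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_l}{z_l}\wedge dz_{l+1}\wedge\dots\wedge dz_n .$$
We have $\frac{dt}t\wedge\sigma=b_0\frac{dz_0}{z_0}\wedge\sigma$, so log canonicity gives $\Omega_t\le C\,i^{n^2}\sigma\wedge\bar\sigma$ on the fibres. For the component $\{z_j=0\}$ of $E$, the form $\partial\lambda_j+dz_j/z_j$ is smooth. Hence $\beta^n\ge c\,i^{n^2}\sigma\wedge\bar\sigma$. ∎

**Lemma 2.** *There is $A>0$ such that, for $t\ne0$ and $w_t=\log\mathrm{tr}_{\omega_t}\chi-A\varphi_t$,*
$$-3n\log\tau-C\le\varphi_t\le C, \tag{3}$$
$$\Delta w_t\ge-C,\qquad w_t\le C\log\tau. \tag{4}$$

*Proof.* Take any $n$ affine coordinates $f_1,\dots,f_n$ of a chart of $\mathbb P^N$. The relative form $(df_1\wedge\dots\wedge df_n)^m$ is a local section of $mK_{\mathcal X/\mathbb D}$ off $S$. It extends across $S$, which has codimension at least two in the normal space $\mathcal X$. Hence $\chi^n\le C\Omega_t$. Evaluating (1) at a maximum of $\varphi_t$ gives $\varphi_t\le C$, as in [So].

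Put $\psi=-3n\log\tau$. Since $\tau\ge6n$,
$$\chi+dd^c\psi\ \ge\ \tfrac12\chi+\tfrac{3n}\tau(\chi-dd^c\tau).$$
By Lemma 1, $(\chi+dd^c\psi)^n\ge c\,e^\psi\Omega_t$. At a minimum of $\varphi_t-\psi$ we have $\omega_t\ge\chi+dd^c\psi$, so $e^{\varphi_t-\psi}\ge c$. This proves (3).

The Chern–Lu inequality for $X_t\subset(\mathbb P^N,\chi)$ reads
$$\Delta\log\mathrm{tr}_{\omega_t}\chi\ge-1-C_1\mathrm{tr}_{\omega_t}\chi .$$
Also $\Delta\varphi_t=n-\mathrm{tr}_{\omega_t}\chi$ and $\Delta\psi\ge-\frac12\mathrm{tr}_{\omega_t}\chi$. With $A=2C_1+2$ we get
$$\Delta w_t\ge-C,\qquad\Delta(w_t+A\psi)\ge\mathrm{tr}_{\omega_t}\chi-C .$$
At a maximum of $w_t+A\psi=\log\mathrm{tr}_{\omega_t}\chi-A(\varphi_t-\psi)$, the trace is therefore bounded. By (3), the maximum is at most $C$. This proves (4). ∎

We record two consequences. First, any Kähler form $\kappa$ on an open subset of $X_t$ satisfies $\omega_t\le(\mathrm{tr}_{\omega_t}\kappa)^{n-1}(\omega_t^n/\kappa^n)\,\kappa$, as one sees by diagonalizing. So if $\kappa\le C\chi$, then
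$$\tau^{-C}\chi\ \le\ \omega_t\ \le\ C\tau^C\,\frac{\Omega_t}{\kappa^n}\,\kappa . \tag{5}$$
Second, for a large constant $C_0$, the function $u_t=\tau+\varphi_t+C_0$ satisfies
$$\tau/2\le u_t\le C\tau,\qquad\Delta u_t=n-\mathrm{tr}_{\omega_t}(\chi-dd^c\tau)\le n . \tag{6}$$

## 4. The limit metric

The map $\pi$ is a submersion along $X^\circ$. Parallel transport for a connection gives smooth embeddings $F_t$ into $X_t$, defined near any given compact subset of $X^\circ$ for small $t$, with $F_0=\mathrm{id}$. For each $L$ and small $t$,
$$X_t\cap\{\tau\le L\}\subset F_t\big(X^\circ\cap\{\tau\le L+1\}\big).$$
Convergence on $X^\circ$ is understood through these maps.

By (3) and (5) with $\kappa=\chi$, equation (1) is uniformly elliptic with bounded solution on $\{\tau\le L\}$. The Evans–Krylov and Schauder estimates apply. So every sequence $t\to0$ has a subsequence along which $\varphi_t\to\varphi$ in $C^\infty_{\rm loc}(X^\circ)$. The limit $\omega=\chi+dd^c\varphi$ is Kähler–Einstein and satisfies (1), (3) and (5).

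**No volume is lost.** We adapt an argument from [So, §3]. For $0<\varepsilon<1$ and $L>0$, let $U_t=\{\varphi_t<L-\varepsilon\tau\}\subset X_t$. By (3),
$$X_t\cap\{\tau<(L-C)/\varepsilon\}\subset U_t\subset\{\tau\le C_{L,\varepsilon}\}.$$
Lemma 1 and the comparison principle give
$$(1-\varepsilon)^n\int_{U_t}\chi^n\le\int_{U_t}(\chi-\varepsilon\,dd^c\tau)^n\le\int_{U_t}\omega_t^n .$$
Let $t\to0$, then $L\to\infty$, then $\varepsilon\to0$. This yields $V\le\int_{X^\circ}\omega^n$. The reverse inequality follows from local convergence, so
$$\int_{X^\circ}\omega^n=V. \tag{7}$$

The next lemma is known; see [BG, §2] and [FS, Lemma 2.4]. We include the short proof.

**Lemma 3.** *Let $\omega'$ be a Kähler metric of finite volume on $X^\circ$ with $\mathrm{Ric}\,\omega'=-\omega'$. Then $\varphi'=\log(\omega'^n/\Omega)$ is bounded above, extends to a $\chi$-psh function on $X$, and tends to $-\infty$ at $Z$.*

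*Proof.* We have $\omega'=\chi+dd^c\varphi'$. Work on $X'$ near a general point of a divisor $\{z_1=0\}$ with $c_1=-1$. Let $\phi$ be the sum of $\varphi'$ and a smooth local potential of $\chi$. Then $e^\phi$ is psh off the divisor, and $\int e^\phi|z_1|^{-2}<\infty$ by (2).

Apply the mean value inequality on the polydisc centred at $z$ whose first radius is $|z_1|/2$ and whose other radii are fixed. It gives
$$e^{\phi(z)}\le C\int_{\{|\zeta_1|<2|z_1|\}}e^{\phi(\zeta)}|\zeta_1|^{-2}\,d\mathrm{Leb}(\zeta)\longrightarrow0\qquad\text{as }z_1\to0 .$$

In particular $\varphi'$ is bounded above near general points of the conductor. By the extension theorem it is $\chi$-psh on all of $X^\nu$, hence bounded above. Its pullback to $X'$ equals $-\infty$ at general points of each divisor with $c_i=-1$, and therefore on the whole divisor. So $\varphi'=-\infty$ on $\nu^{-1}(Z)$, and upper semicontinuity gives $\varphi'\to-\infty$ at $Z$.

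Thus $\varphi'$ descends to $X$. It is the decreasing limit of the functions $\max(\varphi',-j)$, which are constant near $Z$ and hence $\chi$-psh on $X$. ∎

**Uniqueness.** Let $\omega'$ be as in Lemma 3, with $\int\omega'^n=V$. For $0<\varepsilon<\frac12$ consider
$$f=(1-\varepsilon)\varphi'-\varepsilon\tau-\varphi=(1-\varepsilon)(\varphi'-\varphi)-\varepsilon(\tau+\varphi).$$
By (3) and Lemma 3, $f\to-\infty$ at $S$. At a maximum of $f$,
$$\omega\ge(1-\varepsilon)\omega'+\varepsilon(\chi-dd^c\tau)\ge(1-\varepsilon)\omega',$$
so $\varphi'-\varphi\le-n\log(1-\varepsilon)$ there. Since $\tau+\varphi\ge-C$, it follows that $f\le C\varepsilon$ everywhere. Letting $\varepsilon\to0$ gives $\varphi'\le\varphi$. As $\int e^{\varphi'}\Omega=V=\int e^\varphi\Omega$, we conclude that $\varphi'=\varphi$.

In particular the limit does not depend on the subsequence. This proves (a), except for the local lower bound on $\varphi$ off $Z$, which is part of Proposition 8.

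## 5. Gromov–Hausdorff convergence

Let $d$ be the Riemannian distance of $(X^\circ,\omega)$, with value $\infty$ between different components.

**Lemma 4.** *As $t\to0$, $d_t(F_tx,F_tx')\to d(x,x')\in[0,\infty]$, locally uniformly in $x,x'\in X^\circ$.*

*Proof.* Smooth convergence gives $\limsup d_t(F_tx,F_tx')\le d(x,x')$. It also gives local equicontinuity, so pointwise convergence suffices.

Suppose that $d_t(F_tx,F_tx')\to\ell<\infty$ along a sequence. By (6) and integration by parts,
$$\int_{X_t}|\nabla\log u_t|^2\,d\mathrm{vol}=2\int_{X_t}\frac{\Delta u_t}{u_t}\,d\mathrm{vol}\le C .$$
Fix a small $r>0$. Apply the segment inequality to $|\nabla\log u_t|$ and the $r$-balls about $F_tx$ and $F_tx'$. We get a minimal geodesic between these balls along which the variation of $\log u_t$ is bounded independently of $t$.

By (6), this geodesic stays in a fixed set $\{\tau\le L\}$. Its preimage under $F_t$ is a path in $X^\circ$ of length at most $\ell+2r+o(1)$. Hence $d(x,x')\le\ell+4r$. Let $r\to0$. ∎

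From now on fix $\alpha$ and write
$$M=X_\alpha^\circ,\quad Y=Y_\alpha,\quad o=o_\alpha,\quad\rho=d(o,\cdot),\quad\rho_t=d_t(F_to,\cdot).$$
Balls in $Y$ and $X_t$ are denoted by $B$ and $B_t$. Note that $d_t(F_to,o_{\alpha,t})\to0$.

**Proof of (b).** Smooth convergence near $o$ gives $\mathrm{vol}\,B_t(F_to,1)\ge c$. By Bishop–Gromov,
$$\mathrm{vol}\,B_t(z,r)\ge r^{2n}e^{-C(1+\rho_t(z))}\qquad(z\in X_t,\ r\le1).$$
Given $\varepsilon>0$, choose a compact $K\subset X^\circ$ with $\mathrm{vol}(X^\circ\setminus K)<\varepsilon$. By (7), $\mathrm{vol}(X_t\setminus F_tK)<\varepsilon$ for small $t$.

For $x\in M$ and small $t$, Lemma 4 gives $B_t(F_tx,r/2)\cap F_tK\subset F_t(B(x,r)\cap K)$. Let $t\to0$ and then $\varepsilon\to0$, and use the density of $M$ in $Y$. We obtain
$$\mathrm{vol}\big(B(y,r)\cap M\big)\ge r^{2n}e^{-C(1+\rho(y))}\qquad(y\in Y,\ r\le1). \tag{8}$$

Now fix $R$ and $r\le1$, and take $\varepsilon<r^{2n}e^{-C(1+R)}$. Every point of $B(o,R)$ is then within $r$ of $K\cap M$. As $r$ is arbitrary, closed balls in $Y$ are compact.

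Likewise, for small $t$, every point of $B_t(F_to,R)$ is within $r$ of $F_tK$. By Lemma 4 the other components move off to infinity, so such a point is within $r$ of $F_t(K\cap M)$. The distortion of $F_t$ on $K\cap M$ tends to zero, again by Lemma 4. This proves (b). ∎

The next lemma converts our bounds in terms of $\tau$ into bounds in terms of distance. A qualitative bound for $\varphi$ on balls is proved by a mean value inequality in [FS, Proposition 4.1]. We need the growth rate.

**Lemma 5.** *On $M$ we have $-\varphi\le C(1+\rho)$ and $\chi\le e^{C(1+\rho)}\omega$.*

*Proof.* Let $f$ be either $-\varphi_t$ or $w_t$. By (1), (3), (4) and (6), we have $\Delta f\ge-C$ and $f\le C\log u_t$. Since the logarithm is concave,
$$f\le H_1f+C\le C\log H_1u_t+C .$$
By (6), $H_su_t\le u_t+ns$. The Harnack inequality with $T=1+\rho_t(x)$ therefore gives
$$H_1u_t(x)\le\big(u_t(F_to)+n(1+T)\big)\,e^{CT}.$$
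Thus $f\le C(1+\rho_t)$. Now use $\log\mathrm{tr}_{\omega_t}\chi\le w_t+C$ and let $t\to0$. ∎

By Lemma 5, the inclusion $M\to\mathbb P^N$ is Lipschitz on $d$-bounded sets. By Lemmas 3 and 5, such sets stay away from $Z$. So the inclusion extends to a map
$$\Phi:Y\to X_\alpha\setminus Z$$
that is Lipschitz on bounded sets.

## 6. The homeomorphism

### 6.1 Projection

As in [GSS], we push the metric forward by a finite map. Let $p$ be a linear projection from $\mathbb P^N$ to $\mathbb P^n$ whose centre misses $X$. It is finite on $X$, and on $X_t$ for small $t$.

Choose a hypersurface $\Sigma=\{P=0\}\supset p(S)$ over whose complement $p:X_\alpha\to\mathbb P^n$ is an unramified covering. Let $D$ be the number of sheets. Below, $p^{-1}$ denotes the preimage in $X_\alpha$, and constants may depend on $p$.

Let $h$ be the Fubini–Study norm of $P$, scaled so that $h\le\frac12$. It is a Lipschitz function on $\mathbb P^n$, and we also write $h$ for $h\circ p$. Let $\hat\omega=p_*\omega$ be the sum of $\omega$ over the sheets. It is a Kähler form on $\mathbb P^n\setminus\Sigma$.

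**Lemma 6.**

1. *For some $k>0$, $\hat\omega\le Ch^{-2k}\omega_{FS}$.*
2. *For each compact $K\subset X_\alpha\setminus Z$ there is $\varepsilon_K>0$ such that $\mathrm{vol}(K\cap M\cap\{h\le\delta\})\le C_K\delta^{\varepsilon_K}$ for all $\delta>0$.*
3. *For every line $\Lambda\not\subset\Sigma$, $\int_{\Lambda\setminus\Sigma}\hat\omega\le C$.*

*Proof.* (1) Work in finitely many charts on the component of $X'$ over $X_\alpha$. There $h$ is comparable to the modulus of a holomorphic function. This function vanishes on $E$ and on the zeros of the Jacobian $J$ of $p\circ\mu$.

Hence $h\le C|z_i|$ for each coordinate defining a component of $E$, and $h^C\le C|J|$ by the Nullstellensatz. Put $\kappa=p^*\omega_{FS}\le C\chi$. By (2) and the formula for $\tau$, both $\Omega/\kappa^n$ and $\tau$ are bounded by powers of $1/h$. Apply (5) and sum over the sheets.

(2) Over $K$ all exponents in (2) exceed $-1$, so the density of $\mu^*\Omega$ is in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Small negative powers of $h$ are integrable. Hölder's inequality gives $\int_Kh^{-\varepsilon_K}\Omega<\infty$ for some $\varepsilon_K>0$. Conclude by $\omega^n\le C\Omega$ and Chebyshev's inequality.

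(3) The preimage of $\Lambda$ in $X_t$ is a curve cut out by $n-1$ hyperplanes. Its $\omega_t$-area is at most the intersection number $(m/2\pi)^{n-1}V$. Over compact subsets of $\Lambda\setminus\Sigma$, the sheets of $X_\alpha$ are smooth limits of sheets of $X_t$. So the bound passes to the limit. ∎

### 6.2 The length–area inequality

**Lemma 7.** *Fix a ball $W$ in an affine chart $\mathbb C^n\subset\mathbb P^n$. Let $a,b\in W$ satisfy $h(a),h(b)\ge\delta>0$. Let $\mathcal A$ be the $\hat\omega$-area of $\{b+\zeta(a-b):|\zeta|\le1\}\setminus\Sigma$. Then every $x\in p^{-1}(a)$ satisfies*
$$d\big(x,p^{-1}(b)\big)\le C\delta+C\sqrt{\mathcal A\log(1/\delta)} .$$

*Proof.* We may assume $a\ne b$. Consider the circular arcs from $a$ to $b$ given by
$$\gamma_\vartheta(s)=b+\frac{a-b}{1+e^{s+i\vartheta}},\qquad s\in\mathbb R,\quad0<\vartheta<1 .$$
Since $|1+e^{s+i\vartheta}|\ge\max(1,e^s)$, they lie in the disc and satisfy $|\gamma_\vartheta'(s)|\le Ce^{-|s|}$.

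The map $s+i\vartheta\mapsto\gamma_\vartheta(s)$ is holomorphic and injective. The line through $a$ and $b$ meets $\Sigma$ in finitely many points, so all but finitely many arcs avoid $\Sigma$. Each of these lifts to a path in $M$ from $x$ to $p^{-1}(b)$. The length of the lift is at most the $\hat\omega$-length of the arc.

Put $L=(k+1)\log(1/\delta)+C_1$, with $C_1$ a large constant. For $|s|\ge L$, the point $\gamma_\vartheta(s)$ is within $Ce^{-L}$ of $a$ or $b$, so $h\ge\delta/2$ there. By Lemma 6(1), these two ends have $\hat\omega$-length at most $C\delta^{-k}e^{-L}\le C\delta$.

For the middle part, write the pullback of $\hat\omega$ as $f^2\,ds\wedge d\vartheta$, so that $f$ is the speed of the arcs. By Cauchy–Schwarz,
$$\int_0^1\!\!\int_{-L}^Lf\,ds\,d\vartheta\le\sqrt{2L\mathcal A}.$$
So some arc avoiding $\Sigma$ has a middle part of length at most $\sqrt{2L\mathcal A}$. Finally $L\le C\log(1/\delta)$, because $\delta\le\frac12$. ∎

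Cover $\mathbb P^n$ by finitely many such balls and fix a point $b\notin\Sigma$ in each. Lemmas 7 and 6(3) give
$$\rho\le C\sqrt{\log(1/h)}\qquad\text{on }M. \tag{9}$$

### 6.3 Log terminal points are at finite distance

**Proposition 8.** *The map $\Phi$ is proper and surjective, and $\varphi$ is locally bounded on $X_\alpha\setminus Z$.*

*Proof.* Let $K\subset X_\alpha\setminus Z$ be compact. Choose $0<r_0\le1$ so that the closed $r_0$-neighbourhood $K'$ of $K$ in $X_\alpha$, for the distance of $(\mathbb P^N,\chi)$, misses $Z$.

Let $x\in K\cap M$ and suppose that $R=\rho(x)\ge2$. By Lemma 5 there is a constant $C_1$ such that $B(x,r)\cap M\subset K'$ for $r=r_0e^{-C_1R}$. On this ball $\rho\ge R/2$, so $h\le e^{-cR^2}$ by (9). Comparing (8) with Lemma 6(2) gives
$$r_0^{2n}e^{-CR}\ \le\ \mathrm{vol}\big(B(x,r)\cap M\big)\ \le\ C_{K'}\,e^{-c\,\varepsilon_{K'}R^2}.$$
Therefore $R$ is bounded in terms of $K$.

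Apply this to a compact neighbourhood of $K$. Since $M$ is dense in $Y$, the closed set $\Phi^{-1}(K)$ is bounded, hence compact. So $\Phi$ is proper. Its image is closed and contains $M$, so it is surjective. Lemma 5 and upper semicontinuity now bound $\varphi$ from below on $K$. ∎

This completes the proof of (a).

### 6.4 Injectivity

**Proposition 9.** *Every fibre of $\Phi$ is finite.*

*Proof.* Fix $x\in X_\alpha\setminus Z$. The union of the lines joining $x$ to $Z$ has dimension at most $n$. We may therefore choose the centre of $p$, which has dimension $N-n-1$, to miss this union as well as $X$. Then $p(x)\notin p(Z)$.

Take affine coordinates with $p(x)=0$, and a ball $W$ about $0$ such that the compact set $K=p^{-1}(\overline W)$ misses $Z$. The set $K$ lies in an affine chart of $\mathbb P^N$, where $\chi$ has a smooth potential. By Proposition 8, $\omega$ has a bounded potential on $K$. Summing it over the sheets gives a bounded psh function $v$ on $W\setminus\Sigma$ with $dd^cv=\hat\omega$. It extends to a bounded psh function on $W$.

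Fix a complex line through $0$ that is not contained in $\Sigma$. For small $r$, let $b_r$ be a point where $v$ is maximal on the circle of radius $r$ about $0$ in this line. Then
$$v(b_r)\ge v(0),\qquad h(b_r)\ge c\,r^{\deg P}.$$
We claim that
$$d\big(y,p^{-1}(b_r)\big)\to0\quad\text{as }r\to0,\qquad\text{for every }y\in\Phi^{-1}(x). \tag{10}$$
The set $p^{-1}(b_r)$ has $D$ points and does not depend on $y$. So (10) implies that $\Phi^{-1}(x)$ has at most $D$ points.

To prove (10), fix $y$ and an exponent $q>\max(\deg P,\,2n/\varepsilon_K)$. Since $\Phi$ is locally Lipschitz, $p\circ\Phi$ maps $B(y,r)$ into $\{|a|\le Cr\}$. In particular $B(y,r)\cap M\subset K$ for small $r$.

By (8), this set has volume at least $cr^{2n}$. By Lemma 6(2), for small $r$ it contains a point $x_r$ with $h(x_r)\ge r^q$. Put $a_r=p(x_r)$. Then $|a_r-b_r|\le Cr$, and $h(b_r)\ge r^q$ for small $r$.

Let $\mathcal A_r$ be the area in Lemma 7 for the points $a_r$ and $b_r$. It is zero if $a_r=b_r$. Otherwise apply Jensen's formula to $v$ on the line through these points, using the disc with centre $b_r$ and radius $\sqrt r$:
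$$\frac{\mathcal A_r}\pi\,\log\frac{\sqrt r}{|a_r-b_r|}\ \le\ \sup_{|a|\le2\sqrt r}v(a)-v(b_r)\ \le\ \sup_{|a|\le2\sqrt r}v(a)-v(0).$$
The right side tends to zero, because $v$ is upper semicontinuous and $v(0)$ is finite. The logarithm on the left is at least $\frac13\log(1/r)$ for small $r$. Hence $\mathcal A_r\log(1/r)\to0$.

Lemma 7 with $\delta=r^q$ now gives
$$d\big(y,p^{-1}(b_r)\big)\le r+Cr^q+C\sqrt{q\,\mathcal A_r\log(1/r)}\longrightarrow0 .$$
This proves (10). ∎

**Proof of (c).** Let $\Phi^{-1}(x)=\{y_1,\dots,y_l\}$, and choose disjoint open sets $U_j\ni y_j$. By properness, $x$ has a connected open neighbourhood $U\subset X_\alpha\setminus Z$ with $\Phi^{-1}(U)\subset\bigcup U_j$.

Since $U$ is normal, its smooth locus $U\cap M$ is connected. As a subset of $Y$ it lies in $\bigcup U_j$. It meets every $U_j$, because $M$ is dense in $Y$. Hence $l=1$.

So $\Phi$ is a proper continuous bijection between locally compact Hausdorff spaces, and therefore a homeomorphism. ∎

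## 7. The regular set

**Proof of (d).** By (b) and the bound $\mathrm{vol}\,B_t(F_to,1)\ge c$, the space $Y$ is a non-collapsed limit of Einstein manifolds. Its regular set $\mathcal R$ clearly contains $M$.

Conversely, let $y\in\mathcal R$. The convergence is smooth on a neighbourhood $U$ of $y$. Along a subsequence, the parallel complex structures converge there, making $U$ a complex $n$-manifold. The holomorphic inclusions $X_t\to\mathbb P^N$ are uniformly Lipschitz on bounded sets, by the proof of Lemma 5. They converge to $\Phi$ on the dense set $M$, hence locally uniformly. Thus $\Phi|_U$ is holomorphic.

By (c), $\Phi|_U$ is a homeomorphism onto an open subset of the normal space $X\setminus Z$. Its inverse is holomorphic at smooth points, since an injective holomorphic map between manifolds of equal dimension is biholomorphic onto its image. Being continuous, the inverse is holomorphic everywhere by normality. So $X$ is smooth at $\Phi(y)$, and $y\in M$.

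Hence $\mathcal R=M$. By the regularity theorem, the closed set $Y\setminus M$ has Hausdorff dimension at most $2n-4$. In particular it has $\mathcal H^{2n}$-measure zero, and (7) gives
$$\sum_\alpha\mathcal H^{2n}(Y_\alpha)=\frac1{n!}\int_{X^\circ}\omega^n=\frac V{n!}=\mathrm{vol}(X_t).$$
This completes the proof of the Theorem. ∎
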